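\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,natbib}

\title{Categoricity from Quasiminimality Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\K}{\mathcal K}
\newcommand{\Loo}{\mathcal L_{\omega_1,\omega}}
\newcommand{\LQ}{\mathcal L_{\omega_1,\omega}(Q)}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\MM}{\mathfrak M}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
The categoricity theorem for quasiminimal pregeometry classes assumes a
pregeometry with countable closures and homogeneity over all countable closed
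sets. We prove it for closures of any size, from homogeneity over finite
dimensional closed sets only. We then show that above the continuum no axiom is
needed besides quasiminimality. If a structure in a countable language has more
than $\cont$ elements, and each of its $\Loo$-definable subsets is countable or
cocountable, then it satisfies an $\LQ$-sentence with exactly one model in every
uncountable cardinality. The bound $\cont$ is optimal.
\end{abstract}

\section{Introduction}

\citet{zilber} found axioms on a class of structures with a pregeometry which
guarantee that each member is determined by its dimension. The list has since
been shortened several times. \citet{kirby} removed a definability assumption,
\citet{bhhkk} derived excellence from the remaining axioms, \citet{haykazyan}
proved categoricity without passing through excellence, and \citet{vasey}
removed exchange. All these versions keep two assumptions: finite sets have
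countable closure, and the structures are $\aleph_0$-homogeneous over every
countable closed set.

We first drop the former assumption and weaken the latter. It is enough that the
pointwise stabiliser of each \emph{finite dimensional} closed set is transitive
on its complement, whatever the size of the language and of the closures
(Theorem~\ref{cat}). Next we keep closures countable and assume no homogeneity
over closed sets at all. Then either the class is categorical in every
uncountable cardinal, or its largest models have size $\cont$ and there are
$2^{\cont}$ of them (Theorem~\ref{dichotomy}). So categoricity in the continuum,
or a single model above it, gives categoricity in all uncountable cardinals.

Finally we dispense with the pregeometry as a hypothesis. Let $M$ be a structure
of size greater than $\cont$ in a countable language, and suppose that every
subset defined in $\Loo$ with finitely many parameters is countable or
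cocountable. Our main result, Theorem~\ref{main}, is that some $\LQ$-sentence
true in $M$ has exactly one model of each uncountable cardinality. This is the
infinitary counterpart of the categoricity of strongly minimal theories, and it
fails at $\cont$. \citet{kirbyqm} records the question whether a quasiminimal
structure of size at least $\aleph_2$ must be quasiminimal excellent. He reports
that the answer is negative, and asks which behaviours are possible.
Theorem~\ref{equivalence} shows that the answer is positive for quasiminimality
in the sense of automorphisms, once countably many elements are named.
Example~\ref{parameters} shows that some must be named.

The threshold $\cont$ also occurs in \citet{bls}, where an
$\aleph_1$-categorical atomic class with a larger model is shown to be
$\omega$-stable. For general abstract elementary classes, the preprint
\citet{openai} announces a transfer of categoricity above a large threshold. In
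Theorem~\ref{main} no categoricity is assumed, and the conclusion reaches down
to $\aleph_1$.

The earlier proofs amalgamate isomorphisms by moving a basis element onto a
spare one, and they draw the spares from an infinite dimensional closed set over
which homogeneity is assumed. Our first new observation is that a single spare
element can be traded for any finite number of them, so that this infinite
dimensional set can be built rather than assumed. The second is that in a large
quasiminimal structure the quantifier ``there are uncountably many'' is
definable from three generic elements.

Section~\ref{background} contains the definitions. Section~\ref{properties}
passes from finite to countable dimension, and Section~\ref{categoricity} from
there to all dimensions. The dichotomy is proved in Section~\ref{dich} and the
main result in Section~\ref{quasi}. We close with examples showing that the
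hypotheses are sharp.

\section{Background}\label{background}

Languages are relational, functions being replaced by their graphs, and
structures may be empty. Juxtaposition of sets denotes union. We write $\tp$ for
quantifier free type and $\Aut(H/A)$ for the group of automorphisms fixing $A$
pointwise. Models are counted up to isomorphism.

Formulas have finitely many free variables, and $Qv\,\phi$ says that uncountably
many $v$ satisfy $\phi$. Let $M$ be an uncountable structure in a countable
language. We call $M$ \emph{categorical} if it satisfies an $\LQ$-sentence that
has exactly one model in each uncountable cardinality. By the downward
L\"owenheim--Skolem theorem, all uncountable models of such a sentence are
$\LQ$-equivalent.

The structure $M$ is \emph{quasiminimal} if every subset that is first-order
definable with parameters is countable or cocountable. It is
\emph{$\sigma$-quasiminimal} if this holds for $\Loo$-formulas with countably
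many parameters, and \emph{$\Aut$-quasiminimal} if $\Aut(M/A)$ has a cocountable
orbit for every countable $A$. Following \citet{haykazyan}, a
\emph{$\sigma$-type} is a set of $\Loo$-formulas with parameters, in a fixed
finite tuple of variables, each countable subset of which is realised in $M$;
and $M$ is \emph{$\sigma$-saturated} if it realises every $\sigma$-type over
fewer than $|M|$ parameters. We shall use the following result of \citet{pt}.

\begin{theorem}\label{PT}
If $M$ is quasiminimal and $|M|\ge\aleph_2$, then for every first-order formula
$\phi(v,\bar y)$ the relation $Qv\,\phi(v,\bar y)$ is first-order definable in
$M$ with parameters.
\end{theorem}

A \emph{pregeometry structure} is a structure together with a pregeometry $\cl$.
Isomorphisms are required to preserve $\cl$, and closed subsets are regarded as
pregeometry structures. Two tuples $\bar c,\bar c'$ are \emph{independent over}
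$G$ if $\dim(\bar c'/G\bar c)=\dim(\bar c'/G)$. Two sets are independent over
$G$ if all their finite tuples are.

\begin{definition}\label{finitary}
An infinite dimensional pregeometry structure in a countable language is
\emph{finitary quasiminimal} if finite sets have countable closure and the
following hold for all finite tuples with $\tp(\bar a)=\tp(\bar a')$.
\begin{itemize}
\item[(F1)] If $\tp(\bar ab)=\tp(\bar a'b')$ and $b\in\cl(\bar a)$, then
  $b'\in\cl(\bar a')$.
\item[(F2)] If $b\notin\cl(\bar a)$ and $b'\notin\cl(\bar a')$, then
  $\tp(\bar ab)=\tp(\bar a'b')$.
\item[(F3)] If $b\in\cl(\bar a)$, then $\tp(\bar ab)=\tp(\bar a'b')$ for some
  $b'$.
\end{itemize}
It is a \emph{quasiminimal pregeometry structure} if (F3) also holds for $\bar
a=G\bar c$ and $\bar a'=G'\bar c'$, where $G,G'$ are enumerated countable closed
sets and $\bar c,\bar c'$ are finite.
\end{definition}

The second notion is equivalent to the one in \citet{bhhkk}, and is what
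\citet{kirbyqm} calls quasiminimal excellence. The next result is from
\citet[Section~3]{haykazyan}.

\begin{theorem}\label{Hay}
An uncountable quasiminimal pregeometry structure is $\sigma$-quasiminimal and
$\sigma$-saturated.
\end{theorem}

Our own hypothesis puts no bound on the language or on the closures. Its name
comes from the Jordan sets of permutation group theory.

\begin{definition}
Let $N$ be a pregeometry structure of dimension $\aleph_0$. It has the
\emph{Jordan property} if $\Aut(N/G)$ is transitive on $N\setminus G$ for every
finite dimensional closed $G$. We write $\K(N)$ for the class of infinite
dimensional pregeometry structures all of whose closed subsets of dimension
$\aleph_0$ are isomorphic to $N$.
\end{definition}

\begin{example}\label{classes}
In a quasiminimal pregeometry class in the sense of \citet{haykazyan}, the
closures of the empty set are isomorphic. Moreover, by back-and-forth, an
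isomorphism $G\to G'$ of finite dimensional closed sets extends to an
isomorphism $\cl(Gx)\to\cl(G'x')$ with $x\mapsto x'$, for any $x\notin G$ and
$x'\notin G'$. Repeating this $\omega$ times shows that a member $N$ of
dimension $\aleph_0$ is unique and has the Jordan property. So all infinite
dimensional members lie in $\K(N)$.
\end{example}

\section{Properties of Jordan Structures}\label{properties}

Throughout this section and the next, $N$ has dimension $\aleph_0$ and the
Jordan property.

\begin{proposition}\label{sequences}
Let $G\subseteq N$ be closed and finite dimensional. Then $\Aut(N/G)$ is
transitive on the $n$-tuples independent over $G$, for each $n$. If
$(p_n)_{n<\omega}$ and $(p'_n)_{n<\omega}$ are each independent over $G$, then
$\id_G$ together with $p_n\mapsto p'_n$ extends to an isomorphism of the
closures. In particular $N\in\K(N)$.
\end{proposition}

\begin{proof}
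Let $\sigma_0=\id$ and $\sigma_{n+1}=\rho_n\sigma_n$, where
$\rho_n\in\Aut(N/\cl(Gp'_0\dots p'_{n-1}))$ sends $\sigma_n(p_n)$ to $p'_n$.
Then $\sigma_n$ proves the first assertion. The restrictions of the $\sigma_n$
to $\cl(Gp_0\dots p_{n-1})$ form a chain, whose union proves the second.
\end{proof}

The next proposition trades one spare element $w$ for an arbitrary finite
dimensional set $F$. Commutators are put to a similar use in
\citet[Section~6]{bhhkk}.

\begin{proposition}\label{trade}
Let $G\subseteq F$ be finite dimensional closed subsets of $N$. Let $\{x,w\}$ be
an independent pair over $G$, with $x\notin F$. If $\sigma\in\Aut(N/\cl(Gw))$
fixes $x$, then some $\tau\in\Aut(N/F)$ agrees with $\sigma$ on $\cl(Gx)$.
\end{proposition}

\begin{proof}
We make two adjustments, neither of which changes $\sigma$ on $\cl(Gx)$. Choose
$\rho\in\Aut(N/\cl(Gx))$ with $\rho(w)\notin\cl(Fx)$. Replacing $\sigma$ by
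$\rho\sigma\rho^{-1}$ and $w$ by $\rho(w)$, we may assume $w\notin\cl(Fx)$. Now
let $\bar z$ be a basis of $F$ over $G$. Both $\bar z$ and $\sigma(\bar z)$ are
independent over $\cl(Gxw)$. After composing $\sigma$ with an element of
$\Aut(N/\cl(Gxw))$ we may therefore assume $\sigma(\bar z)=\bar z$, so that
$\sigma(F)=F$.

Take $\theta\in\Aut(N/F)$ with $\theta(x)=w$ and put
$$\tau=\sigma\theta^{-1}\sigma^{-1}\theta.$$
Since $\theta$ fixes $F$ pointwise and $\sigma$ fixes it setwise, $\tau$ fixes
$F$ pointwise. If $a\in\cl(Gx)$, then $\theta(a)\in\cl(Gw)$ is fixed by
$\sigma$, and so $\tau(a)=\sigma(a)$.
\end{proof}

\begin{proposition}\label{onepoint}
Let $H,H'\in\K(N)$ and let $g:P\to P'$ be an isomorphism between closed subsets
of dimension $\aleph_0$. If $x\in H\setminus P$ and $x'\in H'\setminus P'$, then
$g$ extends to an isomorphism $\cl(Px)\to\cl(P'x')$ sending $x$ to $x'$.
\end{proposition}

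\begin{proof}
We may assume that $\cl(Px)=\cl(P'x')=N$. Let $(p_n)$ be a basis of $P$ and put
$P_n=\cl(p_0\dots p_{n-1})$. By Proposition~\ref{sequences} there are
isomorphisms $u:N\to P$ and $v:P'\to N$ fixing $P_n$ and $g(P_n)$ pointwise,
respectively. Then $vgu$ is an automorphism extending $g|_{P_n}$. Using the
Jordan property, adjust it to an automorphism $h_n\supseteq g|_{P_n}$ with
$h_n(x)=x'$.

We construct automorphisms $e_n\supseteq g|_{P_{n+1}}$ with $e_n(x)=x'$, such
that $e_{n+1}$ agrees with $e_n$ on $\cl(P_nx)$. Start with $e_0=h_1$. Given
$e_n$, the automorphism $\sigma=h_{n+2}^{-1}e_n$ fixes $x$, and fixes
$P_{n+1}=\cl(P_np_n)$ pointwise. By Proposition~\ref{trade} some
$\tau\in\Aut(N/P_{n+2})$ agrees with $\sigma$ on $\cl(P_nx)$. Put
$e_{n+1}=h_{n+2}\tau$. The union of the maps $e_n|_{\cl(P_nx)}$ is the required
isomorphism.
\end{proof}

\begin{proposition}\label{chains}
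The union of a nonempty chain of members of $\K(N)$, each closed in the later
ones, belongs to $\K(N)$.
\end{proposition}

\begin{proof}
Let $P$ be a closed subset of the union with basis $(p_n)_{n<\omega}$, and put
$P_n=\cl(p_0\dots p_{n-1})$. Let $N_0$ be a closed subset of dimension
$\aleph_0$ of a member of the chain. Each $N_n=\cl(N_0P_n)$ lies in a member of
the chain, so is isomorphic to $N$. Fix a basis $(b_n)$ of $N$. We choose
isomorphisms $u_n:N_n\to N$ with $u_n(p_i)=b_i$ for $i<n$, and with
$u_{n+1}=u_n$ on $P_n$. Given $u_n$, Proposition~\ref{sequences} provides an
isomorphism $v:N_{n+1}\to N_n$ fixing $P_n$ pointwise. Let $u_{n+1}$ be $u_nv$
followed by an element of $\Aut(N/u_n(P_n))$ sending $u_nv(p_n)$ to $b_n$. The
union of the maps $u_n|_{P_n}$ is an isomorphism $P\to N$.
\end{proof}

\section{The Categoricity Theorem}\label{categoricity}

With Proposition~\ref{onepoint} available we can use the induction over finite
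subsets of a basis from \citet{baldwin} and \citet{kirby}, together with the
idea of \citet{haykazyan} of discarding finitely many spare elements at each
step. We work with isomorphisms of closed sets throughout, so countability is
never needed. By Example~\ref{classes}, the result contains the main theorem of
\citet{haykazyan}.

\begin{theorem}\label{cat}
Let $N$ have the Jordan property and let $H,H'\in\K(N)$. Let $g:P\to P'$ be the
empty map or an isomorphism between infinite dimensional closed subsets of $H$
and $H'$. If $h:B\to B'$ is a bijection between bases of $H$ over $P$ and of
$H'$ over $P'$, then $g\cup h$ extends to an isomorphism $H\to H'$. The class
$\K(N)$ has exactly one member of each infinite dimension.
\end{theorem}

\begin{proof}
If $g$ is empty, choose a countably infinite $W\subseteq B$. Both $\cl(W)$ and
$\cl(h(W))$ are copies of $N$, so $h|_W$ extends to an isomorphism between them
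by Proposition~\ref{sequences}. Thus we may assume that $P$ is infinite
dimensional.

Let $C$ be the union of $B$ and a basis of $P$. Then $g\cup h$ restricts to a
bijection $c\mapsto c'$ from the basis $C$ of $H$ to a basis of $H'$. Pick
distinct $w_0,w_1,\ldots\in C\cap P$ and put $W_m=\{w_i:i\ge m\}$. For finite
$X\subseteq C$, an \emph{$X$-map} is an isomorphism $\cl(XW_m)\to\cl(X'W'_m)$,
for some $m$, that sends each $c\in XW_m$ to $c'$. Two maps \emph{agree near}
$Y$ if they agree on $\cl(YW_m)$ for all large $m$.

By induction on $|X|$ we choose $X$-maps $f_X$ such that $f_X$ and $f_Y$ agree
near $Y$ whenever $Y\subseteq X$. If $X\subseteq P$, let $f_X$ be the
restriction of $g$ to $\cl(XW_0)$. Otherwise write $X=\{x_1,\dots,x_l\}$ and
$Y_i=X\setminus\{x_i\}$. The case $k=l$ of the following claim provides $f_X$.

\begin{claim}
For each $k\le l$ some $X$-map agrees with $f_{Y_i}$ near $Y_i$ for all $1\le
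i\le k$.
\end{claim}

For $k=0$, take $m$ with $W_m\cap X=\emptyset$ and extend $g|_{\cl(W_m)}$ by
applying Proposition~\ref{onepoint} $l$ times. Suppose that $e$ works for $k-1$.
For $i<k$, both $e$ and $f_{Y_k}$ agree with $f_{Y_i\cap Y_k}$ near $Y_i\cap
Y_k$. So we can choose $m$ so large that $W_m\cap X=\emptyset$, that $e$ is
defined on $\cl(XW_m)$, and that $\delta=e^{-1}f_{Y_k}$ is an automorphism of
$\cl(Y_kW_m)$ which is the identity on $\cl((Y_i\cap Y_k)W_m)$ for all $i<k$.
Note that $\delta$ fixes $Y_kW_m$ pointwise. By Proposition~\ref{onepoint} there
is an isomorphism
$$\theta:\cl(XW_{m+1})\to\cl(Y_kW_m)$$
which is the identity on $\cl(Y_kW_{m+1})$ and sends $x_k$ to $w_m$. Then
$\tau=e\theta^{-1}\delta\theta$ is an $X$-map. The set $\cl(Y_kW_{m+1})$ is
preserved by $\delta$, so on it $\tau=e\delta=f_{Y_k}$. For $i<k$, the map
$\theta$ sends $\cl(Y_iW_{m+1})$ onto $\cl((Y_i\cap Y_k)W_m)$, so $\tau=e$ on
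$\cl(Y_iW_{m+1})$. This proves the claim.

The restrictions $f_X|_{\cl(X)}$ form a directed family of isomorphisms
$\cl(X)\to\cl(X')$. Their union is an isomorphism $H\to H'$ extending $g\cup h$.

For existence, observe that any $H\in\K(N)$ is now isomorphic to the closure of
a basis of $H$ with one element removed. So $H$ is closed in a member of $\K(N)$
that has dimension one over it. Start from $N$ and repeat this $\kappa$ times,
using Proposition~\ref{chains} at limits, to reach dimension $\kappa$.
\end{proof}

The following corollary is due to \citet{vasey} when $\lambda=\aleph_0$. An
abstract elementary class \emph{admits intersections} if, in each model, the
intersection $\cl(A)$ of the strong submodels containing a set $A$ is a strong
submodel. In such a class $\cl$ has finite character and is unchanged in strong
submodels, and $a,b$ have the same Galois type over a model $G$ exactly when
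$\id_G$ extends to an isomorphism $\cl(Ga)\to\cl(Gb)$ with $a\mapsto b$
\citep[Section~3]{vasey}.

\begin{corollary}
Suppose that an abstract elementary class with L\"owenheim--Skolem number
$\lambda$ admits intersections, has a prime model, and has at most one
nonalgebraic Galois type over each model of size at most $\lambda$. If it has a
model larger than $\lambda$, then it has exactly one model in every cardinality
above $\lambda$.
\end{corollary}

\begin{proof}
Suppose exchange fails, so that $a\in\cl(Gb)\setminus G$ and $b\notin\cl(Ga)$,
where $G$ is the closure of a finite set. By Zorn's lemma there is a maximal
closed $F$ with $G\subseteq F\subseteq\cl(Ga)\setminus\{a\}$. No closed set lies
strictly between $F$ and $\cl(Fa)=\cl(Ga)$, whereas $\cl(Ga)$ lies strictly
between $F$ and $\cl(Fb)$. So $a$ and $b$ have different nonalgebraic types over
$F$, a contradiction.

Thus $\cl$ is a pregeometry, and above $\lambda$ dimension equals cardinality.
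In each model $\cl(\emptyset)$ is a copy of the prime model, so the argument of
Example~\ref{classes} applies and Theorem~\ref{cat} gives uniqueness. The
existence proof stays within the class, since it uses only isomorphic copies and
unions of chains.
\end{proof}

\section{The Dichotomy Theorem}\label{dich}

We now study finitary quasiminimal structures. The first proposition collects
standard arguments; compare \citet[Sections~2 and~5]{kirby}.

\begin{proposition}\label{basic}
Every finitary quasiminimal structure belongs to $\K(N)$ for some countable
finitary quasiminimal $N$. For any such $N$ the following hold.
\begin{itemize}
\item[(i)] (F1)--(F3) hold when $\bar a$ and $\bar a'$ come from two members
  $H,H'$ of $\K(N)$. A finite partial embedding from $H$ to $H'$ extends to an
  isomorphism if both are countable, and preserves $\LQ$-formulas if both are
  uncountable.
\item[(ii)] There are quantifier free $\Loo$-formulas $\pi_n(v,\bar y)$ defining
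  $v\in\cl(\bar y)$ in all members of $\K(N)$, and $\K(N)$ is the class of
  models of an $\LQ$-sentence $\Sigma_N$.
\end{itemize}
\end{proposition}

\begin{proof}
The axioms pass to infinite dimensional closed subsets, and they make the finite
partial embeddings between two such subsets a back-and-forth system. This gives
the first assertion. In (i), each instance of (F1)--(F3) can be copied into $N$.
The countable case follows by back-and-forth. The uncountable case follows by
induction on formulas: once $\phi$ is preserved, (F2) shows that
$Qv\,\phi(v,\bar a)$ is equivalent to $\phi(b,\bar a)$ for any $b\notin\cl(\bar
a)$.

For (ii), let $\pi_n$ be the disjunction of the types of the tuples $b\bar a$ in
$N$ with $|\bar a|=n$ and $b\in\cl(\bar a)$. Let $\Sigma_N$ be the conjunction
of the Scott sentence of $N$ and the sentences $\forall\bar y\,\lnot
Qv\,\pi_n(v,\bar y)$. By (i) it holds throughout $\K(N)$. Conversely, a model
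$H$ of $\Sigma_N$ is $\Loo$-equivalent to $N$. So the $\pi_n$ define an infinite
dimensional pregeometry on $H$, and (F1)--(F3) hold between $H$ and $N$. Closed
subsets of dimension $\aleph_0$ are countable, hence isomorphic to $N$ by
back-and-forth.
\end{proof}

For the rest of this section $N$ is countable and finitary quasiminimal. The
Jordan property then reduces to a condition on quantifier free types.

\begin{definition}
$N$ has the \emph{duplication property} if for every finite dimensional closed
$G$ and every finite tuple $\bar c$, some $\bar c'$ with $\tp(\bar
c'/G)=\tp(\bar c/G)$ is independent from $\bar c$ over $G$.
\end{definition}

\begin{proposition}\label{duplication}
$N$ has the Jordan property if and only if it has the duplication property.
\end{proposition}

\begin{proof}
Given the Jordan property, use Proposition~\ref{sequences} to move a basis of
$\bar c$ over $G$ to a tuple independent over $G\bar c$.

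Conversely, assume duplication and fix $G=\cl(\bar a)$ with $\bar a$ finite.
Define equivalence relations $E_\alpha$ on finite tuples by recursion: $\bar
c\,E_\alpha\,\bar c'$ if $\tp(\bar c/G)=\tp(\bar c'/G)$ and, for every
$\beta<\alpha$, for each $d$ there is $d'$ with $\bar cd\,E_\beta\,\bar c'd'$,
and vice versa. They are invariant under $\Aut(N/\bar a)$, since this group
preserves $G$ setwise. We prove by induction on $\alpha$ that every $m$-tuple
$\bar c$, for every $m$, is $E_\alpha$-equivalent to
\begin{itemize}
\item[(a)] a tuple independent from $\bar c$ over $G$;
\item[(b)] a tuple in $F$, for any given closed $F\supseteq G$ with
  $\dim(F/G)=m$.
\end{itemize}

For (a), take a closed $F\supseteq G$ of dimension $m+1$ over $G$ and
independent from $\bar c$ over $G$. Apply duplication \emph{over $F$} to get
$\bar c'$. Then
$$\dim(\bar c'/G\bar c)\ge\dim(\bar c'/F\bar c)=\dim(\bar c/F)=\dim(\bar
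c/G)=\dim(\bar c'/G),$$
so $\bar c'$ is independent from $\bar c$ over $G$. Let $\beta<\alpha$ and $d\in
N$. By (b) for $\beta$ there is $\bar e$ in $F$ with $\bar cd\,E_\beta\,\bar e$.
Since $\tp(\bar c/F)=\tp(\bar c'/F)$, some $\sigma\in\Aut(N/\bar a\bar e)$ sends
$\bar c$ to $\bar c'$. Then $\bar c'\sigma(d)\,E_\beta\,\bar e$, and hence $\bar
cd\,E_\beta\,\bar c'\sigma(d)$. The other direction is symmetric, so $\bar
c\,E_\alpha\,\bar c'$.

For (b), let $\bar c'$ be given by (a). If $F$ is independent from $\bar c$ over
$G$, then by (F2) an element of $\Aut(N/\bar a\bar c)$ moves a basis of $\bar
c'$ over $G$ into $F$, and so moves $\bar c'$ into $F$. In general apply this
twice, passing through a closed set independent from $F\bar c$ over $G$.

For large $\alpha$ we have $E_\alpha=E_{\alpha+1}$, and then
$E_\alpha$-equivalent tuples are conjugate under $\Aut(N/G)$ by back-and-forth.
By (a) the two members of some independent pair over $G$ are
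$E_\alpha$-equivalent. By (F2) the group $\Aut(N/\bar a)$ is transitive on such
pairs, so this holds for all of them. Any two elements outside $G$ form
independent pairs with a common third element. Hence they are conjugate over
$G$.
\end{proof}

The usual axioms are recovered after naming a countable set.

\begin{proposition}\label{naming}
Suppose $N$ has the Jordan property, $H\in\K(N)$ is uncountable, and $P\subseteq
H$ is closed of dimension $\aleph_0$. Expand $H$ by the relations defined by
atomic formulas over $P$, and give it the closure $A\mapsto\cl(PA)$. The result
is a quasiminimal pregeometry structure.
\end{proposition}

\begin{proof}
(F1) and (F2) follow by finite character. For both forms of (F3) it suffices to
prove the following in $H$. If $G,G'$ are closed of dimension $\aleph_0$,
$\tp(G\bar c)=\tp(G'\bar c')$ and $d\in\cl(G\bar c)$, then $\tp(G\bar
cd)=\tp(G'\bar c'd')$ for some $d'$.

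Let $\bar x\subseteq\bar c$ be a basis of $\bar c$ over $G$, and let $\bar x'$
be the corresponding part of $\bar c'$. By Proposition~\ref{onepoint} we may
assume that $G\bar x=G'\bar x'$ as enumerated sets, and that $\cl(G\bar x)=N$.
Put $\bar b=\bar cd$ and choose a finite $\bar a$ in $G$ with $\bar
b\subseteq\cl(\bar a\bar x)$. Write $\bar u\sim\bar u'$ if $\tp(\bar
u/F)=\tp(\bar u'/F)$ for every finite dimensional closed $F\supseteq\bar a$ that
is independent from $\bar u\bar u'$ over $\bar a$. By (F2), two such $F$ of
equal dimension are conjugate over $\bar a\bar u\bar u'$, so it is enough to
test one of each dimension. Therefore $\sim$ is an equivalence relation,
invariant under $\Aut(N/\bar a)$.

Split a basis of $G$ over $\bar a$ as $\bar yW$ with $|\bar y|=|\bar x|$.
Proposition~\ref{onepoint} gives an isomorphism $\cl(\bar aW\bar x)\to G$ fixing
$\cl(\bar aW)$ pointwise and sending $\bar x$ to $\bar y$. Let $\bar
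e\subseteq\cl(\bar a\bar y)$ be the image of $\bar b$. Testing inside $\cl(\bar
aW)$ shows that $\bar b\sim\bar e$. Now take $\sigma\in\Aut(N/\bar a\bar e)$
with $\sigma(\bar c)=\bar c'$. Then $\sigma(\bar b)\sim\bar e\sim\bar b$. Both
$\bar b$ and $\sigma(\bar b)$ lie in $\cl(\bar a\bar x)$, which is independent
from $G$ over $\bar a$. So they have the same type over $G$, and $d'=\sigma(d)$
works.
\end{proof}

The next construction is modelled on the Henkin constructions of \citet{bl}. We
give it in full because we need the closures to stay countable.

\begin{proposition}\label{continuum}
$\K(N)$ has a member of cardinality $\cont$.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a basis of $N$. Let $d:\omega\to\omega$ satisfy $d(n)\le n$ and
take each value infinitely often. We choose finite sets $A_n$ with
$\{x_0,\dots,x_n\}\subseteq A_n\subseteq\cl(x_0\dots x_n)$, and write
$A_n(u)=A_n\cap\cl(\{x_i:i\in u\})$. Given $A_n$, by (F2) there is an
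automorphism $\sigma_n$ that fixes $A_n(\{0,\dots,n\}\setminus\{d(n)\})$
pointwise and sends $x_{d(n)}$ to $x_{n+1}$. We require $A_{n+1}\supseteq
A_n\cup\sigma_n(A_n)$, and also:
\begin{itemize}
\item[($*$)] for all $n$ and $b\in\cl(A_n)$ there is $m>n$ such that $A_m$
  contains every $\rho_{m-1}\cdots\rho_n(b)$ with $\rho_i\in\{\id,\sigma_i\}$.
\end{itemize}
There are countably many pairs $(n,b)$, and each is dealt with by adding
finitely many elements at one stage.

A \emph{thread} is a sequence $\eta$ with $\eta(0)=0$ such that
$\eta(n+1)\in\{d(n),n+1\}$ if $\eta(n)=d(n)$, and $\eta(n+1)=\eta(n)$ otherwise.
There are $\cont$ threads, and two threads that differ at $n$ differ from then
on. Let $s$ be a finite set of threads. For $n$ large enough to separate them,
put $s_n=\{\eta(n):\eta\in s\}$. Embed $A_n(s_n)$ into $A_{n+1}(s_{n+1})$ by
$\sigma_n$ if $n+1\in s_{n+1}$, and by inclusion otherwise. Let $H_s$ be the
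direct limit, a countable structure. For $s\subseteq t$ and large $n$, the
inclusions $A_n(s_n)\subseteq A_n(t_n)$ commute with these embeddings. Indeed
the only case to check is $n+1\in t_{n+1}\setminus s_{n+1}$, and then
$d(n)\notin s_n$, so $\sigma_n$ fixes $A_n(s_n)$ pointwise. Thus $H_s\subseteq
H_t$. Let $H$ be the union of all the $H_s$.

Each finite tuple of $H$ has the type of its representatives in $N$, so the
$\pi_n$ define a pregeometry on $H$. The elements $x_\eta$ represented by
$(x_{\eta(n)})_n$ form a basis, and $H_s=\cl(\{x_\eta:\eta\in s\})$. So
$|H|=\cont$ and finite sets have countable closure. If $\bar a\in H_s$ is
represented by $\bar a_n\in A_n(s_n)$ and $b\in\cl(\bar a_n)$, then ($*$) gives
$b'\in H_s$ with $\tp(\bar ab')=\tp(\bar a_nb)$. It follows that (F1)--(F3) hold
between $H$ and $N$, and $H\in\K(N)$ by back-and-forth.
\end{proof}

\begin{theorem}\label{dichotomy}
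Let $N$ be countable and finitary quasiminimal. If $N$ has the Jordan property,
then $\K(N)$ has exactly one member in each uncountable cardinality. If not,
then
\begin{itemize}
\item[(i)] each uncountable member realises uncountably many types over some
  finite dimensional closed set;
\item[(ii)] there is a member of infinite cardinality $\kappa$ if and only if
  $\kappa\le\cont$;
\item[(iii)] if $\kappa\le\cont<2^\kappa$, there are $2^\kappa$ members of
  cardinality $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{cat}. In the second, duplication fails
for some $G=\cl(\bar a)$ and $\bar c$. Then $m=\dim(\bar c/G)>0$. Let
$H\in\K(N)$ have uncountable cardinality $\kappa$, and identify $N$ with a
closed subset of $H$. Partition a basis of $H$ over $G$ into $m$-tuples $\bar
x_i$ for $i<\kappa$. By (F2) and (F3) there are $\bar c_i\subseteq\cl(G\bar
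x_i)$ with $\tp(\bar a\bar c_i)=\tp(\bar a\bar c)$. Put $q_i=\tp(\bar c_i/G)$.

No realisation $\bar d$ of $q_i$ in $H$ is independent from $\bar c_i$ over $G$.
For there is an isomorphism $\cl(N\bar c_i\bar d)\to N$ sending $\bar a\bar c_i$
to $\bar a\bar c$. It preserves $G$ setwise, so it would send $\bar d$ to an
independent duplicate of $\bar c$. In particular the $q_i$ are distinct, which
proves (i). There are at most $\cont$ types over $G$, so $\kappa\le\cont$. With
Proposition~\ref{continuum} this proves (ii).

For $S\subseteq\kappa$ of size $\kappa$, let $H_S$ be the closure of $G$ and the
$\bar x_i$ with $i\in S$. By the previous paragraph $H_S$ realises $q_i$ exactly
when $i\in S$. So if $f:H_S\to H_T$ is an isomorphism, then $S$ is determined by
$T$ and $f|_G$. There are at most $\kappa^{\aleph_0}=\cont$ maps $G\to H_T$.
Hence each isomorphism class contains $H_S$ for at most $\cont$ sets $S$, and
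(iii) follows.
\end{proof}

\begin{corollary}\label{transfer}
If $\K(N)$ has exactly one member in some cardinality $\kappa$ with
$2^\kappa>\cont$, for instance in $\kappa=\cont$, then it has exactly one in
every uncountable cardinality.
\end{corollary}

\section{Categoricity of Quasiminimal Structures}\label{quasi}

In this section $M$ is a structure of cardinality at least $\aleph_2$ in a
countable language, and no pregeometry is given. A \emph{fragment} is a
countable set $\Delta$ of parameter free $\LQ$-formulas that contains the atomic
formulas and is closed under finite Boolean combinations, $\exists$, $Q$ and
substitution of variables. Let $M^\Delta$ be the expansion of $M$ by a relation
$R_\phi$ for each $\phi\in\Delta$. In $M^\Delta$, let $\cl(A)$ be the union of
the countable sets $\phi(M,\bar a)$ with $\phi(v,\bar y)\in\Delta$ and $\bar a$
in $A$. The arguments in the next proposition are known; see \citet{itw} and
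\citet{pt}.

\begin{proposition}\label{closure}
Suppose that each set $\phi(M,\bar a)$ with $\phi(v,\bar y)\in\Delta$ is
countable or cocountable. Then $\cl$ is a pregeometry on $M^\Delta$ in which
finite sets have countable closure, and (F1) and (F2) hold. If
$u_0,\dots,u_{2n}$ are independent and $|\bar b|=n$, then for $\phi\in\Delta$
\begin{equation}\label{majority}
Qv\,\phi(v,\bar b)\iff\phi(u_i,\bar b)\text{ for more than $n$ indices }i.
\end{equation}
\end{proposition}

\begin{proof}
Closure of $\Delta$ under $Q$ gives (F1). It also gives (F2), because for
$b\notin\cl(\bar a)$ the formula $\phi(b,\bar a)$ is equivalent to
$Qv\,\phi(v,\bar a)$. For transitivity, let $b\in\chi(M,\bar a)$ and
$c\in\psi(M,b,\bar a)$, both sets being countable. Then $c$ lies in the
countable set defined by
$$\exists u\,\bigl(\chi(u,\bar a)\land\psi(v,u,\bar a)\land\lnot
Qv'\,\psi(v',u,\bar a)\bigr).$$
For exchange, take $Y\subseteq M\setminus\cl(\bar a)$ of size $\aleph_1$, then
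$c\notin\cl(\bar aY)$, then $b\in Y\setminus\cl(\bar ac)$. We have
$b\notin\cl(\bar a)$, $c\notin\cl(\bar ab)$ and $b\notin\cl(\bar ac)$. By (F2)
and (F1), every pair satisfying the first two conditions satisfies the third.
Finally, (\ref{majority}) holds because at most $n$ of the $u_i$ lie in
$\cl(\bar b)$.
\end{proof}

To obtain (F3) we choose the fragment with the help of a generic sequence.

\begin{proposition}\label{small}
Suppose that every subset of $M$ defined in $\LQ$ with finitely many parameters
is countable or cocountable. Suppose also that there is a sequence
$(x_n)_{n<\omega}$ such that $x_n$ lies in no countable set $\LQ$-definable over
$\bar x_n=x_0\dots x_{n-1}$. Then $M^\Delta$ is finitary quasiminimal for some
fragment $\Delta$.
\end{proposition}

\begin{proof}
Let $\phi(\bar z,\bar y)$ be an $\LQ$-formula with $|\bar y|=n$, such that
$\phi(\bar z,\bar x_n)$ has countably many solutions. Partition them according
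to their $\LQ$-types over $\bar x_n$. Each class is defined over $\bar x_n$ by a
single formula $\theta(\bar z,\bar y)$, namely the conjunction of $\phi$ with
formulas separating it from the countably many other classes. Let $\Theta_\phi$
consist of one such formula for each class. Closing off in $\omega$ steps, we
find a fragment $\Delta$ that contains $\Theta_\phi$ and $\bigvee\Theta_\phi$
for every such $\phi\in\Delta$.

By Proposition~\ref{closure} only (F3) needs proof. Let $\tp(\bar a)=\tp(\bar
a')$ in $M^\Delta$ and let $b\in\cl(\bar a)$. Let $\bar e\subseteq\bar a$ be a
basis of $\bar a$, of length $n$, and let $\bar e'$ be the corresponding part of
$\bar a'$. By (F2) the tuples $\bar e,\bar e',\bar x_n$ satisfy the same
$\Delta$-formulas. The tuple $\bar ab$ lies in a product $\phi(M,\bar e)$ of
countable $\Delta$-definable sets, and then $\phi(M,\bar x_n)$ is countable too.
The formula $\forall\bar z\,(\phi\to\bigvee\Theta_\phi)$ holds of $\bar x_n$,
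hence of $\bar e$. So $\theta(\bar ab,\bar e)$ holds for some
$\theta\in\Theta_\phi$. As $\tp(\bar a)=\tp(\bar a')$, there is $b'$ with
$\theta(\bar a'b',\bar e')$. For each $\psi(\bar z)\in\Delta$, one of
$\forall\bar z\,(\theta\to\psi)$ and $\forall\bar z\,(\theta\to\lnot\psi)$ holds
of $\bar x_n$, and therefore of both $\bar e$ and $\bar e'$. Thus $\tp(\bar
ab)=\tp(\bar a'b')$.
\end{proof}

Next we remove $Q$ from the hypothesis. Theorem~\ref{PT} alone is not enough,
since an infinitary formula could accumulate infinitely many parameters. We show
that the same three parameters always suffice.

\begin{proposition}\label{three}
Let $M$ be quasiminimal and let $X\subseteq M$ have size $\aleph_1$. Suppose
that, for $i<3$, the element $x_i$ lies in no countable set first-order
definable over $X\cup\{x_j:j<i\}$. Then for every first-order $\phi(v,\bar y)$
the relation $Qv\,\phi(v,\bar y)$ is first-order definable over $x_0x_1x_2$.
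\end{proposition}

\begin{proof}
Let $\Delta$ be the least fragment. By Theorem~\ref{PT} and induction, each
$\Delta$-formula is equivalent to a first-order formula with parameters, so
Proposition~\ref{closure} applies. By (\ref{majority}) and induction, the
parameters can be taken in any infinite independent set, and so in $X$. Hence
$x_0,x_1,x_2$ are independent.

Let $\MM\succ M$ be a monster model in the original language, and interpret the
$\Delta$-formulas in $\MM$ by these first-order definitions. Call $\phi(\MM,\bar
b)$ \emph{thin} if $\lnot Qv\,\phi(v,\bar b)$ holds in this sense. By
elementarity, thinness depends only on the set, finite unions of thin sets are
thin, and exactly one of a definable set and its complement is thin. Define
$\cl$ on $\MM$ with thin sets in place of countable ones. The proofs of (F1),
(F2) and transitivity carry over. Exchange in $M$ gives the scheme
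$QuQv\,\phi\leftrightarrow QvQu\,\phi$, which then holds in $\MM$. It shows that
$bc$ and $cb$ have the same $\Delta$-type over $\bar a$ whenever
$b\notin\cl(\bar a)$ and $c\notin\cl(\bar ab)$, so exchange holds in $\MM$.
Consequently (\ref{majority}) holds there as well, and $\cl$ is preserved by
every automorphism fixing an infinite independent set pointwise.

As $Qv\,\phi$ is definable with parameters, it suffices to show that each
$\sigma\in\Aut(\MM/x_0x_1x_2)$ preserves thinness. Let $\cl'$ be the image of
$\cl$ under $\sigma$. It has all the properties just listed, with respect to the
images of the $\Delta$-relations. Suppose $\sigma$ does not preserve thinness.
Then some thin set $S$ is the complement of the image of a thin set. Let $S$ be
first-order definable over the finite tuple $\bar b$. Then
$$S\subseteq\cl(\bar b),\qquad\MM\setminus S\subseteq\cl'(\bar b).$$
Put $B=M\cup\sigma(M)\cup\bar b$. Both pregeometries are invariant under
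$\Aut(\MM/B)$.

\begin{claim}
A sequence $Y=(y_i)_{i<\omega}$ that is $\cl'$-independent over $B$ has
$\cl$-dimension at most one. The same holds with $\cl$ and $\cl'$ interchanged.
\end{claim}

We prove the first statement, the second being symmetric. Since $Y\subseteq
S\subseteq\cl(\bar b)$, its $\cl$-dimension $d$ is finite. By (F2) for $\cl'$,
it is an indiscernible set over $B$. So $y_0,\dots,y_d$ is a minimal
$\cl$-dependent set. Suppose $d\ge2$. Choose $z_1,\dots,z_{d-1}$ that are
$\cl$-independent over $BY$. By (F2) and saturation there is $z_d$ such that
$y_0z_1\dots z_d$ has the same $\Delta$-type as $y_0y_1\dots y_d$. Since
$z_1\in\cl(y_0z_2\dots z_d)$, also $z_d\notin\cl(BY)$. So no $z_i$ lies in $S$,
and $\bar z\subseteq\cl'(B)$. By (F2) for $\cl'$, the elements $y_0$ and $y_1$
are conjugate over $B\bar z$. As $y_0\in\cl(\bar z)$, we get
$$y_1\in\cl(\bar z)=\cl(y_0z_1\dots z_{d-1}).$$
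But $z_1,\dots,z_{d-1}$ are $\cl$-independent over $y_0y_1$, so
$y_1\in\cl(y_0)$. This contradicts $d\ge2$ and proves the claim.

Fix such a $Y$, and a sequence $(t_i)_{i<\omega}$ that is $\cl$-independent over
$BY$. The latter is an indiscernible set over $B$ of $\cl'$-dimension at most
one, so $\cl'(t_0)=\cl'(t_1)$. Every $\cl$-independent pair over $Y$ is
conjugate to $t_0t_1$ over $Y$, and $\Aut(\MM/Y)$ preserves $\cl'$. Comparing
with a third element, we see that any two elements outside $\cl(Y)$ have the
same $\cl'$-closure. By the claim, two of $x_0,x_1,x_2$ lie outside $\cl(Y)$.
However $\sigma$ fixes them, so they are $\cl'$-independent. This is a
contradiction.
\end{proof}

\begin{corollary}\label{expansion}
Suppose that every subset of $M$ defined in $\Loo$ with finitely many parameters
is countable or cocountable. Suppose also that, for each $X$ of size $\aleph_1$,
the countable sets so defined over $X$ do not cover $M$. Then $M^\Delta$ is
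finitary quasiminimal for some fragment $\Delta$.
\end{corollary}

\begin{proof}
Fix $X$ of size $\aleph_1$, and choose $x_n$ outside all such countable sets
over $Xx_0\dots x_{n-1}$. Given a parameter free $\Loo$-formula $\phi$, apply
Proposition~\ref{three} to the structure on $M$ whose only relation is $\phi$.
It shows that $Qv\,\phi$ is equivalent to an $\Loo$-formula over $x_0x_1x_2$. By
induction, treating the parameters as further variables at each use of $Q$,
every $\LQ$-formula is equivalent to an $\Loo$-formula over $x_0x_1x_2$. So
Proposition~\ref{small} applies to the sequence $x_3,x_4,\ldots$.
\end{proof}

Say that $M$ is of \emph{Jordan type} if $M^\Delta\in\K(N)$ for some fragment
$\Delta$ and some countable finitary quasiminimal $N$ with the Jordan property.

\begin{proposition}\label{sentence}
If $M$ is of Jordan type, then it satisfies an $\LQ$-sentence with exactly one
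model in each uncountable cardinality. All models $M'$ of this sentence satisfy
$(M')^\Delta\in\K(N)$, and every bijection between bases of two models extends
to an isomorphism.
\end{proposition}

\begin{proof}
In $\Sigma_N\land Qv\,(v=v)$ replace each $R_\phi$ by $\phi$. The models of the
resulting sentence are the uncountable $M'$ with $(M')^\Delta\in\K(N)$. By
Proposition~\ref{basic}, every uncountable member of $\K(N)$ is $\LQ$-equivalent
to $M^\Delta$. So it satisfies $\forall\bar v\,(R_\phi\leftrightarrow\phi)$ for
all $\phi\in\Delta$, and has the form $(M')^\Delta$. Now apply
Theorem~\ref{cat}.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a structure of cardinality greater than $\cont$ in a countable
language. Suppose that every subset of $M$ defined in $\Loo$ with finitely many
parameters is countable or cocountable. Then $M$ is of Jordan type. In
particular some $\LQ$-sentence true in $M$ has exactly one model in each
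uncountable cardinality.
\end{theorem}

\begin{proof}
There are $\cont$ formulas over a set of size $\aleph_1$, so the countable sets
they define do not cover $M$. By Corollary~\ref{expansion} and
Proposition~\ref{basic}, some $M^\Delta$ lies in $\K(N)$ with $N$ countable and
finitary quasiminimal. Since $|M|>\cont$, Theorem~\ref{dichotomy}(ii) shows that
$N$ has the Jordan property.
\end{proof}

From $\aleph_2$ upwards there is an exact characterisation, which includes a
converse to Theorem~\ref{Hay}.

\begin{theorem}\label{equivalence}
For a structure $M$ of cardinality at least $\aleph_2$ in a countable language,
the following are equivalent.
\begin{itemize}
\item[(1)] $M$ is of Jordan type.
\item[(2)] $M$ is $\Aut$-quasiminimal.
\item[(3)] $M$ is $\sigma$-quasiminimal and categorical.
\item[(4)] Some expansion of $M$ by countably many relations, $\LQ$-definable
  with parameters, is a quasiminimal pregeometry structure.
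\item[(5)] $M$ is $\sigma$-quasiminimal and $\sigma$-saturated.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). A countable set lies in a closed $P$ of dimension $\aleph_0$, and
$\Aut(M/P)$ is transitive on $M\setminus P$ by Theorem~\ref{cat}. This gives
(2), and with Proposition~\ref{sentence} it gives (3). Proposition~\ref{naming}
gives (4). Further, (4) implies (5) by Theorem~\ref{Hay}, as both properties
pass to reducts.

Assume (3). Then some $M'$ of cardinality greater than $\cont$ is
$\LQ$-equivalent to $M$. It satisfies $\forall\bar y\,\lnot(Qv\,\phi\land
Qv\,\lnot\phi)$ for every $\Loo$-formula $\phi$, so it is of Jordan type by
Theorem~\ref{main}. The sentence that Proposition~\ref{sentence} provides for
$M'$ holds in $M$, which gives (1).

Assume (2) or (5). Then some $M^\Delta$ is finitary quasiminimal. Under (2), use
Proposition~\ref{small} with $x_n$ in the cocountable orbit over $\bar x_n$.
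Under (5), use Corollary~\ref{expansion}, noting that the cocountable formulas
over $X$ form a $\sigma$-type. Now let $G\subseteq M$ be countable. Both (2) and
(5) persist when the elements of $G$ are named, so the same argument applies to
that expansion. By Proposition~\ref{basic}(i), $M$ realises only countably many
$\LQ$-types over $G$. Hence $M^\Delta$ realises only countably many quantifier
free types over $G$, and Theorem~\ref{dichotomy}(i) gives (1).
\end{proof}

\section{Concluding Remarks}

The bound $\aleph_2$ in Theorem~\ref{equivalence} is needed. As
\citet{kirbyqm} recalls, the lexicographic order on $\omega_1\times\mathbb Q$ is
$\Aut$-quasiminimal. It is not categorical, since a linear order in which each
element has countably many predecessors has size at most $\aleph_1$. The other
cardinal bounds are shown to be sharp by the next example, which adapts a
construction of \citet[Section~6]{shelah} so as to make the generic type unique.

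\begin{example}\label{sharp}
Consider finite structures with a unary predicate $T$, an equivalence relation
$E$ on the complement of $T$, and a ternary relation $R$ such that $R(a,b,t)$
implies $a\ne b$, $E(a,b)$ and $T(t)$. Let $N$ be their Fra\"iss\'e limit, and
let $\cl(A)$ be the union of $T$ and the classes meeting $A$. Then $N$ is
finitary quasiminimal. Take two distinct elements of one class and two of
another. Some $t\in T$ is $R$-related to just one of the two pairs, so
duplication fails over $T$. By Theorem~\ref{dichotomy}, $\K(N)$ has a member $H$
of size $\cont$ and none larger. So no uncountable member is categorical. Yet by
Proposition~\ref{basic} every subset of $H$ defined in $\LQ$ with finitely many
parameters is countable or cocountable. Thus Theorem~\ref{main} fails at
$\cont$.

Under $\mathrm{MA}(\kappa)$, with $\kappa$ uncountable, $\K(N)$ has exactly one
member of size $\kappa$. Given two members, fix a bijection between their sets
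of classes, and consider the finite partial embeddings that respect it. Among
uncountably many of these, the $\Delta$-system lemma yields two with the same
restriction to $T$ and to every class that both meet. Their union is a partial
embedding, because an instance of $R$ involves only one class. So the poset is
ccc. By (F2) and (F3), a filter meeting $\kappa$ suitable dense sets gives an
isomorphism. Hence the assumption $2^\kappa>\cont$ cannot be dropped from
Corollary~\ref{transfer}.

Lastly, let $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. Take $T=\omega$ and classes
$\{i\}\times\omega$ for $i<\kappa$, and add $R$ by forcing with finite
conditions. This adds $\kappa$ Cohen reals, and by genericity the resulting
structure $H$ is a member of $\K(N)$ of size $\kappa=\cont$. We check that it is
$\sigma$-quasiminimal. Given an $\Loo$-formula $\phi(v)$ with parameters, there
is a countable set $I$ of classes in the ground model such that the parameters
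lie in $T\cup\bigcup I$ and $\phi$ belongs to the extension by $R$ on these
classes. Work over that extension. Suppose $p\Vdash\phi(a)$ and
$q\Vdash\lnot\phi(a')$, with $a,a'\notin T\cup\bigcup I$. Choose a permutation
$\pi$ that preserves $E$, fixes $T\cup\bigcup I$ pointwise, sends $a$ to $a'$,
and moves all other elements outside $T$ mentioned by $p$ away from those
mentioned by $q$. An instance of $R$ involves two distinct elements outside $T$,
so $\pi p$ and $q$ are compatible. But $\pi p\Vdash\phi(a')$, a contradiction.
\end{example}

It follows that the statement ``every $\sigma$-quasiminimal structure of size at
least $\aleph_2$ is categorical'' is independent of ZFC. It holds under the
continuum hypothesis by Theorem~\ref{main}, and fails in the model just
described. The last example shows that the parameters in
Theorem~\ref{equivalence}(4) are necessary. So even when closures are countable,
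our results apply to structures that do not satisfy the earlier axioms.

\begin{example}\label{parameters}
Let $T$ be countable, let $U\subseteq T$ be infinite and coinfinite, and let
$\mathcal F$ consist of the subsets of $T$ that differ finitely from $U$. Let
$F$ be the Fra\"iss\'e limit of the finite complete graphs with edges coloured
by members of $\mathcal F$. Let $M$ consist of $T$ and $\kappa\ge\aleph_2$
copies of $F$, in the language of Example~\ref{sharp}. The copies are the
$E$-classes, and $R(a,b,t)$ says that $t$ belongs to the colour of the edge
$ab$. Since $F$ is vertex transitive and the copies can be permuted, $M$ is
$\Aut$-quasiminimal, and therefore categorical.

A permutation of $T$ with finite support permutes $\mathcal F$, so by uniqueness
of $F$ it extends to an automorphism of $M$. Hence every permutation of $T$ is a
partial embedding in any expansion of $M$ by $\Aut(M)$-invariant relations.
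Suppose such an expansion were a quasiminimal pregeometry structure. By (F1) and
(F2), $\cl(\emptyset)=T$ and $\cl(a)$ contains the class of $a$. Let $g$ be a
permutation of $T$ sending $U$ onto its complement, and let $ab$ be an edge of
colour $U$. By (F2), $g$ together with $a\mapsto a$ is a partial embedding. By
(F3) over the closed set $T$, it extends to $b$. This produces an edge of colour
$T\setminus U\notin\mathcal F$, which is impossible.
\end{example}

We have not determined whether finitely many parameters always suffice in
Theorem~\ref{equivalence}(4).

\begin{thebibliography}{99}

\bibitem[Baldwin(2009)]{baldwin}
J.~T. Baldwin. \emph{Categoricity}. University Lecture Series 50, American
Mathematical Society, 2009.

\bibitem[Baldwin and Laskowski(2019)]{bl}
J.~T. Baldwin and M.~C. Laskowski. Henkin constructions of models with size
continuum. \emph{Bull. Symb. Log.} 25, 2019. arXiv:1710.00422.

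\bibitem[Baldwin et~al.(2024)]{bls}
J.~T. Baldwin, M.~C. Laskowski and S.~Shelah. When does $\aleph_1$-categoricity
imply $\omega$-stability? \emph{Model Theory} 3, 2024. arXiv:2308.13942.

\bibitem[Bays et~al.(2014)]{bhhkk}
M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a and J.~Kirby. Quasiminimal
structures and excellence. \emph{Bull. London Math. Soc.} 46:155--163, 2014.

\bibitem[Haykazyan(2016)]{haykazyan}
L.~Haykazyan. Categoricity in quasiminimal pregeometry classes. \emph{J. Symb.
Log.} 81:56--64, 2016. arXiv:1308.1892.

\bibitem[Itai et~al.(2004)]{itw}
M.~Itai, A.~Tsuboi and K.~Wakai. Construction of saturated quasi-minimal
structure. \emph{J. Symb. Log.} 69:9--22, 2004.

\bibitem[Kirby(2010)]{kirby}
J.~Kirby. On quasiminimal excellent classes. \emph{J. Symb. Log.} 75:551--564,
2010.

\bibitem[Kirby(2023)]{kirbyqm}
J.~Kirby. Around Zilber's quasiminimality conjecture. arXiv:2306.05811, 2023.

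\bibitem[OpenAI(2026)]{openai}
OpenAI. Eventual categoricity for abstract elementary classes. Preprint,
\texttt{github.com/openai/math}, 2026.

\bibitem[Pillay and Tanovi\'c(2011)]{pt}
A.~Pillay and P.~Tanovi\'c. Generic stability, regularity, and quasiminimality.
In \emph{Models, Logics, and Higher-Dimensional Categories}, CRM Proc. Lecture
Notes 53, American Mathematical Society, 2011. arXiv:0912.1115.

\bibitem[Shelah(2007)]{shelah}
S.~Shelah. Abstract elementary classes near $\aleph_1$. arXiv:0705.4137, 2007.

\bibitem[Vasey(2018)]{vasey}
S.~Vasey. Quasiminimal abstract elementary classes. \emph{Arch. Math. Logic} 57,
2018. arXiv:1611.07380.

\bibitem[Zilber(2005)]{zilber}
B.~Zilber. A categoricity theorem for quasi-minimal excellent classes. In
\emph{Logic and its Applications}, Contemp. Math. 380, pages 297--306. American
Mathematical Society, 2005.

\end{thebibliography}

\end{document}
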